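\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.}\ #2\par\nobreak\noindent\ignorespaces}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\codim}{\operatorname{codim}}

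\title{All but exponentially few graphs are determined\\ by their generalized spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiang recently proved that the random graph $G(n,1/2)$ is determined by its generalized spectrum with probability tending to one. We show that the failure probability is $e^{-\Theta(n)}$. The upper bound is new, and it is optimal up to the constant in the exponent. We also show that $G(n,1/2)$ is controllable except with exponentially small probability.

The proof rests on a first moment over the invariant sublattices of $\Z^n$ of index up to $e^{\gamma n}$, which treats all primes, prime powers and degrees together, and on an exponential anti-concentration bound for the invariant subspaces of a random Seidel matrix that holds over $\Q$ and modulo all odd primes simultaneously.
\end{abstract}

\setcounter{tocdepth}{1}
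\tableofcontents

\section{Introduction}

How many graphs share their spectrum with another graph? Van Dam--Haemers (2003)~\cite{vDH03} and Haemers (2016)~\cite{Hae16} expect that only a vanishing proportion do, and this remains open. More is known about the \emph{generalized spectrum}, which records the spectra of both the graph and its complement. We call a graph \emph{DGS} if its generalized spectrum determines it up to isomorphism.

Johnson--Newman (1980)~\cite{JN80} and Wang--Xu (2006)~\cite{WX06} translated the DGS property into a question about rational orthogonal matrices, and Wang (2017)~\cite{W17} and Guo--Wang--Wang (2025)~\cite{GWW25}, among others, derived arithmetic criteria from this. For random graphs, Wang--Zhao (2025)~\cite{WZ25} and Zhao (2026)~\cite{Z26} ruled out orthogonal matrices with small denominators. Xiang (2026)~\cite{X26} then proved that $G(n,1/2)$ is DGS with probability $1-o(1)$. That proof gives no rate of convergence. In the other direction, the switching of Godsil--McKay (1982)~\cite{GM82} produces an exponentially small proportion of graphs that are not DGS, as counted by Haemers--Spence (2004)~\cite{HS04} and Abiad--Van de Berg--Simoens (2025)~\cite{ABS25}. We show that the true proportion is also exponentially small.

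\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for large $n$,
\[
2^{-n-3}\ \le\ \Pr\bigl(G(n,1/2)\text{ is not determined by its generalized spectrum}\bigr)\ \le\ e^{-cn}.
\]
\end{theorem}

The lower bound is the classical switching construction. We do not find the best constant $c$. Counting switchings on four vertices suggests that the probability is $(1+o(1))\,n^4/(12\cdot2^n)$, and our method does not reach this. It also says nothing about the ordinary spectrum.

A graph with adjacency matrix $A$ is \emph{controllable} if $\one,A\one,\dots,A^{n-1}\one$ are linearly independent. O'Rourke--Touri (2016)~\cite{OT16} proved that almost all graphs are controllable. Our proof needs, and gives, an exponential version.

\begin{theorem}\label{thm:control}
There is an absolute constant $c>0$ such that, for large $n$, the graph $G(n,1/2)$ is controllable with probability at least $1-e^{-cn}$.
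\end{theorem}

An exponential bound survives a change of measure, which gives a window of edge probabilities.

\begin{corollary}
There is $c'>0$ such that, for large $n$ and $|\theta-\frac12|\le c'/\sqrt n$, the graph $G(n,\theta)$ is DGS with probability at least $1-e^{-c'n}$.
\end{corollary}

\begin{proof}
The density of $G(n,\theta)$ with respect to $G(n,1/2)$ has second moment $(1+(2\theta-1)^2)^{n(n-1)/2}\le e^{2c'^2n}$. Apply the Cauchy--Schwarz inequality and Theorem~\ref{thm:main}.
\end{proof}

Section~\ref{sec:plan} deduces Theorem~\ref{thm:main} from three components. Sections~\ref{sec:lazy}--\ref{sec:small} prove the first, which concerns sublattices of index at most exponential in $n$. Section~\ref{sec:two} proves the second, on the prime $2$. Sections~\ref{sec:thick} and~\ref{sec:large} prove the third, on large simple quotients, together with Theorem~\ref{thm:control}.

Several ideas come from earlier work. The argument of Section~\ref{sec:large} is that of Xiang~\cite{X26}: Seidel switching makes the all-ones vector random, the discriminant limits the number of relevant primes, and deleting a vertex handles large eigenspaces. We supply it with an exponentially strong input. The character expansion in Section~\ref{sec:small} follows Wood (2017)~\cite{Woo17}. For a fixed set of primes, quantitative results on cokernels of random symmetric matrices are due to Shen (2026)~\cite{Shen26}, whereas we need groups of exponential order and nearly linear rank. Lemma~\ref{lem:horner} is inspired by the sums of dilates of Bukh (2008)~\cite{Bukh08}. Counting subspaces by sampling lazy vectors from them goes back to Kahn--Koml\'os--Szemer\'edi (1995)~\cite{KKS95} and Tao--Vu (2007)~\cite{TV07}. In Section~\ref{sec:thick} we adapt the comparison with a bipartite lazy matrix by which Liang--Yu--Yu (2026)~\cite{LYY26}, building on Campos--Jenssen--Michelen--Sahasrabudhe (2025)~\cite{CJMS}, bound real coranks. There we also pass to a robust subspace, as in~\cite{OAI26}, and we identify a large prime through a minor, as Nguyen--Wood (2025)~\cite{NW25} do. Apart from standard facts, the only result that we use without proof is Theorem~\ref{thm:wx}.

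\subsection*{Notation}
Throughout, $G:=G(n,1/2)$ has adjacency matrix $A$, the all-ones vector is $\one$, the standard basis vectors are $e_i$, and $n$ is large. The positive constants $c,C$ may change from line to line. They are absolute, except that they may depend on a parameter $\gamma$ when one is present. We put $\T:=\R/\Z$ and $\omega(t):=\exp(2\pi it)$. For $y\in\T^m$ let
\[
\|y\|^2:=\sum_{j}(1-\cos2\pi y_j)=\frac12\sum_j|1-\omega(y_j)|^2 ,
\]
so that $\|\cdot\|$ satisfies the triangle inequality. A subgroup $\Lambda\subseteq\Z^m$ of finite index has the annihilator $\Lambda^\perp\subseteq\T^m$, which is the dual group of $\Z^m/\Lambda$. The \emph{rank} of a finite abelian group $H$ is its least number of generators, $H[p]$ is its $p$-torsion subgroup, and $r_2(H):=\dim_{\F_2}H[2]$. For $s\in H^m$, $\Lambda_s$ is the kernel of $z\mapsto\sum_jz_js_j$ on $\Z^m$. Orthogonality of vectors over a field refers to the form $y^\top y'$.

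\section{Proof strategy}\label{sec:plan}

We first replace a generalized cospectral mate by a sublattice of $\Z^n$. We then state the three components and prove Theorem~\ref{thm:main} from them.

\subsection{From mates to obstructions}

\begin{theorem}[Johnson--Newman 1980~\cite{JN80}, Wang--Xu 2006~\cite{WX06}]\label{thm:wx}
If a controllable graph with adjacency matrix $A$ is not DGS, then there is a rational orthogonal matrix $Q$, not integral, such that $Q\one=\one$ and $Q^\top AQ$ is integral.
\end{theorem}

\begin{definition}
Let $\Lambda\subseteq\Z^n$ have finite index, and let $w_i$ be the image of $e_i$ in $M:=\Z^n/\Lambda$. We call $\Lambda$ \emph{isotropic} if $\sum_iw_i=0$ and $\sum_i\beta(w_i,w_i)=0$ for every bilinear map $\beta:M\times M\to\T$. An \emph{obstruction} is an isotropic $\Lambda\ne\Z^n$ with $A\Lambda\subseteq\Lambda$. It is \emph{short} if $\Lambda^\perp$ contains some $y\ne0$ with $\|y\|^2\le20$.
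\end{definition}

Every lattice between an isotropic lattice and $\Z^n$ is isotropic. A subspace of $\F_2^n$ is \emph{doubly even} if all its vectors have weight divisible by $4$.

\begin{lemma}\label{lem:obstruction}
If $G$ is controllable and not DGS, then it has a short obstruction $\Lambda$ such that $\Lambda^\perp[2]$, viewed as a subspace of $\F_2^n$, is $A$-invariant and doubly even.
\end{lemma}

\begin{proof}
Take $Q$ from Theorem~\ref{thm:wx}. The lattice $L:=Q\Z^n$ is self-dual and $A$-invariant, and it contains $\one$. Put $\Lambda:=L\cap\Z^n$, so that $\Lambda^\perp=(L+\Z^n)/\Z^n$. A non-integral column of $Q$ gives $0\ne y\in\Lambda^\perp$ with $\|y\|^2\le2\pi^2<20$.

Write $M=\bigoplus_a\Z/m_a$. The $a$th coordinate, divided by $m_a$, is a character of $M$, and it is represented by some $y_a\in L$. Then $v_a:=m_ay_a\in\Z^n$ lifts the vector of $a$th coordinates of $w_1,\dots,w_n$. As inner products in $L$ are integers, $m_a\mid v_a^\top\one$ and $m_am_b\mid v_a^\top v_b$. So $\Lambda$ is isotropic. Finally, if $y\in L$ and $z:=2y\in\Z^n$, then the weight of $z$ modulo $2$ is congruent to $z^\top z=4y^\top y$ modulo $4$.
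\end{proof}

\subsection{The three components and the proof of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:small}
For every sufficiently small fixed $\gamma>0$, the following hold with probability at least $1-e^{-cn}$.
\begin{enumerate}[label=(\alph*)]
\item No short obstruction has index at most $e^{\gamma n}$.
\item No obstruction $\Lambda$ with $r_2(\Z^n/\Lambda)\le\gamma n/4$ has index in $(e^{\gamma n},e^{2\gamma n}]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two}
The probability that $\F_2^n$ has an $A$-invariant doubly even subspace of dimension at least $r$ is at most $C2^{-r}$.
\end{theorem}

\begin{theorem}\label{thm:large}
Fix $\gamma>0$. With probability at least $1-e^{-cn}$, there is no odd prime $p$ for which some minimal nonzero $A$-invariant subspace $U\subseteq\F_p^n$ satisfies $|U|\ge e^{\gamma n}$, $U\perp U$ and $U\perp\one$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
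\step{1}{We prove the upper bound.}
Fix a small $\gamma$. Discard the exceptional events of Theorems~\ref{thm:control} and~\ref{thm:small}--\ref{thm:large}, with $r=\gamma n/4$ in Theorem~\ref{thm:two}. Suppose that $G$ is not DGS, and take $\Lambda$ from Lemma~\ref{lem:obstruction}. Then $M:=\Z^n/\Lambda$ is a finite $\Z[x]$-module, with $x$ acting as $A$, and each of its nonzero quotients comes from an obstruction. Theorem~\ref{thm:two} gives $r_2(M)\le\gamma n/4$, and Theorem~\ref{thm:small}(a) gives $|M|>e^{\gamma n}$.

If all composition factors of $M$ have order at most $e^{\gamma n}$, then some quotient has order in $(e^{\gamma n},e^{2\gamma n}]$, contrary to Theorem~\ref{thm:small}(b). Otherwise $M$ has a simple quotient of order greater than $e^{\gamma n}$, because $M$ is the direct sum of its primary parts at the maximal ideals of $\Z[x]$. This quotient is a vector space over some $\F_p$, and $p\ne2$ by the bound on $r_2(M)$. Its dual is a subspace $U\subseteq\F_p^n$ of the kind excluded by Theorem~\ref{thm:large}.

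\step{2}{We prove the lower bound.}
With probability $2^{-n-2}$, the set $\{1,2,3,4\}$ is independent and every other vertex has an even number of neighbours in it. Condition on this event. Conjugation by $\operatorname{diag}(\frac12J_4-I_4,I_{n-4})$, where $J_4$ is the all-ones matrix, fixes $\one$ and gives a graph with the same generalized spectrum. It reflects the degrees $d_1,\dots,d_4$ in their mean and preserves the other degrees. So the two graphs have different degree sequences unless $d_i+d_j=d_k+d_l$ for some ordering $i,j,k,l$ of the four vertices. Each difference $d_i+d_j-d_k-d_l$ is a sum of $n-4$ independent copies of a nonconstant variable, and it vanishes with probability $o(1)$.
\end{proof}

\subsection{The main ideas}
For a matrix that is uniform modulo $N$, the expected number of obstructions of odd index $N$ is about $N^{-2}$. We obtain such an upper bound for $A$, uniformly in $N\le e^{2\gamma n}$. The error terms of the Fourier expansion are indexed by symmetric matrices $K$ over $\T$. We sum over $K$ before summing over lattices. The cost of a term then depends on the rank of $K$, and not on the possibly much larger rank of $\Z^n/\Lambda$. Proposition~\ref{prop:spins} saves a factor $e^{-cn}$ for each unit of the rank of $K$, which pays this cost.

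Beyond exponential order, the discriminant leaves only polynomially many candidates. It then suffices that each of them be orthogonal to a random sign vector with exponentially small probability, which is Theorem~\ref{thm:thick}.

\section{Lazy vectors and short characters}\label{sec:lazy}

This section counts the vectors $s\in H^m$ whose random signed sums vanish with a given probability (Proposition~\ref{prop:count}). The error in the count is governed by how much this probability grows when the signs become lazier.

Let $\nu$ and $\nu'$ be the laws on $\{0,\pm1\}^m$ with independent symmetric coordinates that are nonzero with probability $\frac14$ and $\frac18$, respectively. Their Fourier transforms are $W(y):=\prod_j(1-\frac14(1-\cos2\pi y_j))$ and the analogous product $W'(y)$ with $\frac18$. Checking one coordinate at a time gives
\begin{equation}\label{eq:W}
e^{-\|y\|^2/2}\le W(y)\le e^{-\|y\|^2/4},\qquad W'(y)\ge e^{\|y\|^2/8}\,W(y),\qquad\prod_j|\cos\pi y_j|\le W(y).
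\end{equation}
For $\Lambda\subseteq\Z^m$ of finite index and $X:=\Lambda^\perp$, put $\sigma(X):=\sum_{y\in X}W(y)\ge1$. Let $\pi_X$ be the probability measure $W/\sigma(X)$ on $X$, and put
\[
\kappa(X):=\E_{\pi_X}\|y\|^2,\qquad\gain(\Lambda):=\log\bigl(\nu'(\Lambda)/\nu(\Lambda)\bigr).
\]
By Fourier inversion, \eqref{eq:W} and Jensen's inequality,
\begin{equation}\label{eq:gain}
\nu(\Lambda)=\sigma(X)/|X|,\qquad\gain(\Lambda)\ge\kappa(X)/8 .
\end{equation}
For a subspace $V$ of $\Q^m$ or $\F_p^m$, $\nu(V)$ is the probability that a $\nu$-vector, or its reduction, lies in $V$.

\begin{lemma}\label{lem:compare}
Let $\F$ be $\Q$ or $\F_p$ with $p$ odd, and let $z$ have law $\nu$.
\begin{enumerate}[label=(\alph*)]
\item Let $\psi$ be a linear map on $\F^m$, let $\xi$ be uniform on $\{\pm1\}^m$, and let $z^\circ$ be $z$ with the coordinates in a fixed set replaced by $0$. Then $\Pr(\psi(\xi)=a)\le\Pr(\psi(z)=0)\le\Pr(\psi(z^\circ)=0)$ for every $a$.
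\item (Odlyzko~\cite{Odl88}) Every subspace $V\subseteq\F^m$ has $\nu(V)\le(3/4)^{\codim V}$ and $\nu'(V)\le(7/8)^{\codim V}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case of $\Q$ follows from that of a large prime. For (a), write $\xi=\one-2\xi'$ with $\xi'$ uniform on $\{0,1\}^m$, and use Fourier inversion, the last inequality in~\eqref{eq:W}, and the fact that the factors of $W$ lie in $(0,1]$. For (b), some $\codim V$ coordinates of a vector in $V$ are determined by the others.
\end{proof}

The next lemma is the source of all our savings. It says that if $\kappa(X)$ is small compared with the $p$-rank of $X$, then the short elements of $X$ see little of that rank.

\begin{lemma}\label{lem:horner}
Let $X\subseteq\T^m$ be a finite subgroup, $p$ a prime, and $r:=\dim_{\F_p}X[p]$. Let $L\ge100\kappa(X)$, $B:=\{y\in X:\|y\|^2\le L\}$ and $C_0:=400$. Then $\pi_X(B)\ge0.99$, and the following hold.
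\begin{enumerate}[label=(\alph*)]
\item Every coset of $X[p]$ contains at most $p^{r/10+C_0L}$ elements of $B$.
\item The set $B$ meets at most $1.02\,p^{r/10+C_0L}$ cosets of $pX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Markov's inequality gives $\pi_X(B)\ge0.99$, and hence $|B|\ge0.99\,\sigma(X)$. Let $B_t:=\{y\in X:\|y\|\le t\sqrt L\}$. By~\eqref{eq:W}, $|B_t|\le e^{t^2L/2}\sigma(X)\le e^{t^2L/2}|B|/0.99$. Put $k:=\lfloor\log_2p\rfloor$.

\step{1}{We split $B$ into few classes whose differences have short multiples.}
Let $\Phi\subseteq B_5$ be maximal with pairwise distances greater than $2\sqrt L$. Then $B_5\subseteq\Phi+B_2$. The sets $f+B$ with $f\in\Phi$ are disjoint subsets of $B_6$, so $|\Phi|\le e^{18L}/0.99$. As $|\Phi|$ is an integer, this implies $|\Phi|\le e^{36L}$.

Fix digits $\epsilon_1,\dots,\epsilon_k\in\{0,1\}$, and put $a_0:=1$ and $a_b:=2a_{b-1}+\epsilon_b$. For $y\in B$ put $y_0:=y$, and choose $f_b\in\Phi$ successively so that $y_b:=2y_{b-1}+\epsilon_by-f_b\in B_2$. Classify $y$ by $(f_1,\dots,f_k)$. There are at most $e^{36Lk}$ classes, and for $y,y'$ in the same class
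\begin{equation}\label{eq:horner}
a_b(y-y')=y_b-y'_b\in B_4\qquad(0\le b\le k).
\end{equation}

\step{2}{We prove (a), taking $a_b=2^b$.}
By~\eqref{eq:horner}, the intersection of a class with a coset of $X[p]$ has at most as many elements as there are $z\in X[p]$ with $\sum_{b\le k}\|2^bz\|^2\le16L(k+1)$. The space $X[p]$ projects injectively to some $r$ coordinates. So the number of these $z$ is at most $e^{80L(k+1)}\tau^r$, where
\[
\tau:=\sum_{x=0}^{p-1}\exp\Bigl(-5\sum_{b=0}^k\bigl(1-\cos(2\pi2^bx/p)\bigr)\Bigr).
\]
The $b$th inner term is at least $1$ when the binary digits of $x/p$ in positions $b+1$ and $b+2$ differ. The first $k+2$ digits determine $x$. Hence each pattern of digit changes occurs for at most two values of $x$, and the pattern without changes occurs only for $x=0$. Therefore
\[
\tau\le1+2\bigl((1+e^{-5})^{k+1}-1\bigr)\le(1+e^{-5})^{4k}\le p^{1/10}.
\]
Summing over the classes, a coset of $X[p]$ contains at most $e^{196Lk}p^{r/10}\le p^{r/10+283L}$ elements of $B$.

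\step{3}{We prove (b), taking the digits with $a_k=p$.}
Let $D$ be a largest class and $y'\in D$. By~\eqref{eq:horner} and Step~2, the set $p(D-y')$ lies in $pX\cap B_4$ and has at least $|B|e^{-36Lk}p^{-r/10-283L}$ elements. Its translates by elements of $B$ from distinct cosets of $pX$ are disjoint subsets of $B_5$. Now use $|B_5|\le e^{12.5L}|B|/0.99$.
\end{proof}

We deduce a form of Odlyzko's bound for vectors conditioned to lie in a lattice.

\begin{lemma}\label{lem:conditional}
Let $\Z^m/\Lambda$ be finite of rank at most $r$, where $r\ge1$. Let $\Lambda'\subseteq\Lambda$ satisfy $\Lambda/\Lambda'\cong\F_p^j$ with $j\ge C(r+\gain(\Lambda))$. Then $\nu(\Lambda')\le e^{-cj}\nu(\Lambda)$.
\end{lemma}

\begin{proof}
Put $X:=\Lambda^\perp$ and $Y:=\Lambda'^\perp$, so that $pY\subseteq X\subseteq Y$ and $\dim Y[p]\le r+j\le2j$. If $\kappa(Y)\ge j/(200C_0)$, then~\eqref{eq:gain} gives
\[
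\nu(\Lambda')\le e^{-\kappa(Y)/8}\nu'(\Lambda')\le e^{-j/(1600C_0)}\nu'(\Lambda)=e^{\gain(\Lambda)-j/(1600C_0)}\nu(\Lambda),
\]
which suffices. Otherwise apply Lemma~\ref{lem:horner}(b) to $Y$ with $L=j/(2C_0)$. It shows that some coset of $X$ has $\pi_Y$-measure at least $\frac12p^{-0.7j}$. No coset is heavier than $X$, since $\sum_{y\in y_0+X}W(y)=|X|\sum_{z\in\Lambda}\nu(z)\,\omega(z^\top y_0)$. By~\eqref{eq:gain}, $\nu(\Lambda')/\nu(\Lambda)=1/(p^j\pi_Y(X))\le2p^{-0.3j}$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $H$ be an abelian group of order $h\ge2$ and rank $r$, and let $\rho>0$ and $g\ge0$. At most $2\rho^{-m}h^{C(r+g)}$ vectors $s\in H^m$ satisfy $\nu(\Lambda_s)\ge\rho$ and $\gain(\Lambda_s)\le g$.
\end{proposition}

\begin{proof}
Fix such an $s$. Draw $z_1,\dots,z_m$ independently from $\nu$ conditioned on $\Lambda_s$, and let $\Gamma$ be the group that they generate. For a prime $p$, follow the codimension of the span of $z_1,\dots,z_i$ in $\Lambda_s/p\Lambda_s\cong\F_p^m$. Its final value $j_p$ equals the number of steps at which it fails to drop. By Lemma~\ref{lem:conditional}, a step at codimension $j\ge C(r+g)$ fails with probability at most $e^{-cj}$, so the expected number of such failures is $O(1)$. If $j_p\ge C(r+g)$, then all failures are of this kind. Hence $\E j_p\le C(r+g)$, with a larger $C$.

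Let $H_p$ be the Sylow $p$-subgroup of $H$. Then
\[
|\Hom(\Z^m/\Gamma,H)|\le|\Hom(\Z^m/\Lambda_s,H)|\cdot|\Hom(\Lambda_s/\Gamma,H)|\le h^r\prod_p|H_p|^{j_p}.
\]
By Markov's inequality for the logarithm, this is at most $h^{C(r+g)}$ with probability at least $\frac12$. Call $(z_1,\dots,z_m)$ \emph{good} if $|\Hom(\Z^m/\Gamma,H)|\le h^{C(r+g)}$. An unconditioned tuple is then good and contained in $\Lambda_s$ with probability at least $\rho^m/2$. A good tuple is contained in $\Lambda_s$ for at most $h^{C(r+g)}$ vectors $s$. Summing over $s$ proves the proposition.
\end{proof}

\section{Symmetric matrices over the torus}\label{sec:torus}

This section bounds the sum of the error terms that appear in Section~\ref{sec:small}. For a symmetric $n\times n$ matrix $K$ over $\T$, put $W(K):=\prod_{i<j}W(K_{ij})$. Suppose that the entries of $K$ have finite order. Then $K$ induces a nondegenerate symmetric pairing on the finite group $H_K:=\Z^n/\ker K$, and $K$ is the Gram matrix of a generating $n$-tuple of $H_K$. Let $h(K)$ and $r(K)$ be the order and the rank of $H_K$.

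\begin{proposition}\label{prop:spins}
There are $\delta,c>0$ with the following property. Let $H$ be an abelian group of order $2\le h\le e^{\delta n}$ and rank $r$, with a nondegenerate symmetric pairing $b:H\times H\to\T$. Then
\[
\sum_{s\in H^n\text{ generating }H}\ \prod_{i<j}W\bigl(b(s_i,s_j)\bigr)\ \le\ h^{n/2}e^{-crn}.
\]
\end{proposition}

\begin{proof}
Let $\eta>0$ be a small absolute constant. We choose $\delta$ after $\eta$.

\step{1}{We find a small set of coordinates that confines all the others.}
For $J\subseteq\{1,\dots,n\}$, let $\Lambda_J:=\Lambda_{s_J}\subseteq\Z^J$ and
\[
\varphi(x):=\nu\Bigl(\sum_{j\in J}z_js_j=x\Bigr)\Big/\nu(\Lambda_J)\qquad(x\in H),
\]
and define $\varphi'$ in the same way from $\nu'$. Both functions are even and at most $1$, by Fourier inversion. Let $P$ be the set of $x$ with $\varphi(x)\ge1-\eta$ and $\varphi'(x)\ge1-\eta$. It depends only on $s_J$.

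Start with a set $J$ of size at most $\log_2h$ such that $s_J$ generates $H$. While some $i\notin J$ has $s_i\notin P$, add $i$ to $J$. This multiplies $\nu(\Lambda_J)$ by $1-\frac14(1-\varphi(s_i))$ and $\nu'(\Lambda_J)$ by $1-\frac18(1-\varphi'(s_i))$. So their product, which is always at least $h^{-2}$, shrinks by a factor of at most $1-\eta/8$. The process therefore stops with $|J|\le\varepsilon n$, where $\varepsilon:=(2+16/\eta)\delta$.

As $s_J$ generates $H$, the map $x\mapsto(b(x,s_j))_{j\in J}$ identifies $H$ with $X:=\Lambda_J^\perp$. We use it to define $W(x)$, $\|x\|$ and $\pi_X$ on $H$. Keeping only the factors with exactly one index in $J$, we bound the sum in the proposition by
\begin{equation}\label{eq:finger}
\sum_{|J|\le\varepsilon n}\ \sum_{s_J\text{ generating }H}\Omega^{\,n-|J|},\qquad\text{where }\Omega:=\sum_{x\in P}W(x).
\end{equation}

\step{2}{We bound $\Omega$ in terms of $\rho:=\nu(\Lambda_J)$ and $g:=\gain(\Lambda_J)$.}
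We have $\Omega\le\sigma(X)=h\rho$. Since $\sum_x\varphi'(x)=e^{-g}/\rho$, we also have $\Omega\le|P|\le e^{-g}/((1-\eta)\rho)$. The geometric mean of these bounds gives
\begin{equation}\label{eq:omega1}
\Omega\le\sqrt h\,e^{-g/2+\eta}.
\end{equation}

\step{3}{We show that $\Omega\le\sqrt h\,e^{-c_1r}$, with $c_1>0$ independent of $\eta$.}
Put $L:=r/(20C_0)$. If $100\kappa(X)>L$, then $g\ge L/800$ by~\eqref{eq:gain}, and~\eqref{eq:omega1} suffices. Otherwise choose a prime $p$ with $\dim H[p]=r$, and let $B$ be as in Lemma~\ref{lem:horner}. Let $\pi_B$ be $\pi_X$ conditioned on $B$, and put $\widehat\pi_B(x):=\E_{\chi\sim\pi_B}\,\omega(b(\chi,x))$.

Fourier inversion gives $\varphi(x)=\E_{\chi\sim\pi_X}\cos2\pi b(\chi,x)$. Hence $|\widehat\pi_B(x)|\ge1-\eta/0.99$ for $x\in P$. The annihilator of $pH$ is $H[p]$. So for each $x_0$, by Lemma~\ref{lem:horner}(a),
\[
\sum_{x\in x_0+pH}|\widehat\pi_B(x)|^2\le|pH|\max_\chi\pi_B\bigl(\chi+H[p]\bigr)\le\frac h{p^r}\cdot\frac{p^{r/10+C_0L}}{0.99\,\sigma(X)}=\frac{p^{-0.85r}}{0.99\,\rho}.
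\]
This bounds the number of elements of $P$ in each coset of $pH$. By Lemma~\ref{lem:horner}(b), $B$ meets at most $1.02\,p^{0.15r}$ of these cosets. Thus $|P\cap B|\le1.1\,p^{-0.7r}/\rho\le0.7^r/\rho$.

Outside $B$ we have $W\le q:=e^{-L/4}$, and $|P|\le(1+2\eta)/\rho$. Therefore
\[
\rho\,\Omega\le(1-q)\,0.7^r+q(1+2\eta).
\]
For $\eta=0$ the right side is less than $1$ for every $r\ge1$, and it decays exponentially in $r$. So it is at most $e^{-2c_1r}$ for all small $\eta$. Multiplying by $\Omega\le h\rho$ proves the claim.

\step{4}{We sum over $J$ and $s_J$.}
Put $u:=\max\{0,\log(1/(\rho\sqrt h))\}$. Then $\Omega\le\sqrt h\,e^{-u}$, by Step~2 if $u>0$ and by Step~3 if $u=0$. Take the geometric mean of this bound, \eqref{eq:omega1} and the bound of Step~3. For small $\eta$ we get $\Omega\le\sqrt h\,e^{-c_2(u+g+r)}$ with an absolute $c_2>0$.

By Proposition~\ref{prop:count}, at most $2(\sqrt h\,e^{u_0+1})^{|J|}h^{C(r+g_0+1)}$ vectors $s_J$ have $\lfloor u\rfloor=u_0$ and $\lfloor g\rfloor=g_0$. So~\eqref{eq:finger} is at most
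\[
2h^{n/2}\sum_{|J|\le\varepsilon n}\ \sum_{u_0,g_0\ge0}\exp\Bigl((u_0+1)\varepsilon n+C\delta n(r+g_0+1)-c_2(1-\varepsilon)(u_0+g_0+r)n\Bigr).
\]
If $\delta$, and with it $\varepsilon$, is small enough, this is at most $h^{n/2}e^{-c_2rn/2}$.
\end{proof}

\begin{corollary}\label{cor:defects}
There are $\delta,c>0$ such that
\[
\sum_{K\ne0,\ h(K)\le e^{\delta n}}W(K)\,h(K)^{-n/2}\,e^{\delta nr(K)}\le e^{-cn}.
\]
\end{corollary}

\begin{proof}
There are at most $h$ abelian groups of order $h$, and a group of order $h$ and rank $r$ carries at most $h^r$ pairings. Sum Proposition~\ref{prop:spins} over these, and decrease $\delta$.
\end{proof}

\section{Obstructions of small index}\label{sec:small}

We now prove Theorem~\ref{thm:small} by a first moment computation. Fix a group $M=\bigoplus_a\Z/m_a$ with $m_{a+1}\mid m_a$ and of order $2\le N\le e^{n/20}$. Put $r_2:=r_2(M)$ and $\Pi:=\prod_am_a^{a-1}$. Let $w$ be uniform in $M^n$, and let $\mathcal I$ be the event that $w$ generates $M$ and $\Lambda_w$ is isotropic. We first show that isotropic lattices are rare and well spread.

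\begin{lemma}\label{lem:spread}
\begin{enumerate}[label=(\alph*)]
\item $\Pr(\mathcal I)\le2^{r_2+1}N^{-2}/\Pi$.
\item If $\Z^n/\Lambda_1$ has order $h_1$ and rank at most $r$, then $\Pr(\mathcal I,\ \Lambda_w\subseteq\Lambda_1)\le2N^{2r}h_1^{-n}/\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the group of formal polynomials
\[
q(x)=\sum_{b\le a}\frac{\alpha_{ab}x_ax_b}{m_a}+\sum_a\frac{\alpha_ax_a}{m_a},\qquad\alpha_{ab},\alpha_a\in\Z/m_a .
\]
It has order $N^2\Pi$, and each $q$ defines a map $M\to\T$. On $\mathcal I$ we have $\sum_iq(w_i)=0$ for all $q\in\mathcal Q$. The indicator of the latter event is the average of $\prod_i\omega(q(w_i))$ over $q$.

Let $M_0\subseteq M$ be a subgroup such that $M/M_0$ has rank at most $r$, and condition each $w_i$ to lie in a given coset of $M_0$. Let $h_q$ be the index in $M_0$ of the radical of the form $q(x+x')-q(x)-q(x')$ restricted to $M_0$. Squaring the Gauss sum gives $|\E\,\omega(q(w_i))|\le h_q^{-1/2}$.

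A symmetric form on $M_0$ whose radical has index $h$ is specified by at most $\log_2h$ characters that cut out the radical, and by a form on the quotient. So there are at most $N^{2\log_2h}\le h^{n/4}$ such forms. Each has at most $N^r$ symmetric extensions to $M$, and each extension comes from at most $2^{r_2}N\le N^2$ polynomials $q$. Hence
\[
\sum_{q:\,h_q=1}h_q^{-n/2}\le N^{r+2},\qquad\sum_{q:\,h_q\ge2}h_q^{-n/2}\le N^{r+2}\sum_{h\ge2}h^{-n/4}\le N^r .
\]

For (a) take $M_0=M$ and $r=0$. If $h_q=1$, then $q$ is additive, and its term vanishes unless $q$ is the zero map. This holds for at most $2^{r_2}$ polynomials, so $\Pr(\mathcal I)\le(2^{r_2}+1)/|\mathcal Q|$.

In (b), the event implies that some surjection $M\to\Z^n/\Lambda_1$ sends $w_i$ to $e_i+\Lambda_1$ for all $i$. There are at most $N^r$ surjections. Each has this property with probability $h_1^{-n}$. Conditionally on it, the $w_i$ are independent and uniform on cosets of its kernel $M_0$, so $\mathcal I$ has probability at most $2N^{r+2}/|\mathcal Q|$.
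\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\delta$ and $c_3:=c$ be the constants of Corollary~\ref{cor:defects}. Let $\gamma\le\min\{\delta/8,c_3/10,1/100\}$ and $N\le e^{2\gamma n}$.

\step{1}{We bound the probability that a fixed lattice is invariant.}
Let $w$ generate $M$. If $A\Lambda_w\subseteq\Lambda_w$, then there is $\phi\in\End M$ with $\sum_jA_{ij}w_j=\phi(w_i)$ for all $i$. For an $n$-tuple $\theta$ of characters of $M$, put $(K_\theta)_{ij}:=\theta_i(w_j)+\theta_j(w_i)$. By Fourier inversion and~\eqref{eq:W}, the equations for a fixed $\phi$ hold with probability at most $N^{-n}\sum_\theta W(K_\theta)$.

The map $\theta\mapsto K_\theta$ is additive. If $K_\theta=0$, then $\sum_iz_i\theta_i=0$ for all $z\in\Lambda_w$, so $\theta_i=\beta(w_i,\cdot)$ for an antisymmetric bilinear form $\beta$ on $M$. There are $2^{r_2}\Pi$ such forms. Moreover $K_\theta$ vanishes on $\Lambda_w\times\Lambda_w$. It factors through $(w,\theta)$, so $h(K_\theta)\le N^2$. Thus
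\begin{equation}\label{eq:invariant}
\Pr(A\Lambda_w\subseteq\Lambda_w)\le|\End M|\,2^{r_2}\Pi\,N^{-n}\sum_KW(K),
\end{equation}
where $K$ runs over the symmetric matrices with $h(K)\le N^2$ that vanish on $\Lambda_w\times\Lambda_w$.

\step{2}{We sum the terms with $K\ne0$ over all isotropic lattices.}
Fix $K\ne0$, and write $h:=h(K)$ and $r:=r(K)$. If $K$ vanishes on $\Lambda_w\times\Lambda_w$, then the image of $\Lambda_w$ in $H_K$ is orthogonal to itself and has order at most $\sqrt h$. So $\Lambda_1:=\Lambda_w+\ker K$ has index at least $\sqrt h$ in $\Z^n$. The group $H_K$ has at most $h^r\le N^{2r}$ subgroups. By Lemma~\ref{lem:spread}(b) and Corollary~\ref{cor:defects},
\[
\sum_{K\ne0}W(K)\Pr_w\bigl(\mathcal I,\ K\text{ vanishes on }\Lambda_w\times\Lambda_w\bigr)\le\frac2\Pi\sum_{K\ne0}W(K)\,N^{4r(K)}h(K)^{-n/2}\le\frac{2e^{-c_3n}}\Pi .
\]
Each lattice with quotient $M$ arises from $|\Aut M|$ vectors $w$. So for any property $\mathcal P$ of lattices, \eqref{eq:invariant} shows that the expected number of obstructions with quotient $M$ and property $\mathcal P$ is at most
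\begin{equation}\label{eq:moment}
\frac{|\End M|}{|\Aut M|}\,2^{r_2}\Bigl(\Pi\,\Pr_w(\mathcal I,\ \Lambda_w\text{ has }\mathcal P)+2e^{-c_3n}\Bigr).
\end{equation}

\step{3}{We sum over $M$.}
The sum of $|\End M|/|\Aut M|$ over the groups of order $N$ is multiplicative in $N$. Each ratio is at most $4^t$, where $t$ is the number of distinct prime powers among the orders of the indecomposable summands of $M$. So the value of the sum at $p^k$ is at most $e^{C\sqrt k}$, and the sum is $O(N^{0.1})$. In particular, the terms $2e^{-c_3n}$ in~\eqref{eq:moment} contribute $O(e^{5\gamma n-c_3n})$ in total.

In (b), Lemma~\ref{lem:spread}(a) bounds the remaining terms by
\[
C\,4^{\gamma n/4}\sum_{N>e^{\gamma n}}N^{-1.9}\le e^{-\gamma n/2}.
\]
In (a), the annihilator contains an element $y$ of some order $2\le t\le N$ with $\|y\|^2\le20$. The average of $W$ over the $t$-torsion points of $\T^n$ is $(3/4)^n$, so by~\eqref{eq:W} there are at most $e^{10}(3t/4)^n$ such $y$. Apply Lemma~\ref{lem:spread}(b) with $\Lambda_1=\{z:z^\top y=0\}$ and $r=1$. It gives $\Pi\Pr_w(\mathcal I,\ \Lambda_w\text{ is short})\le2e^{10}N^3(3/4)^n$. The remaining terms therefore contribute $O(e^{6\gamma n}(3/4)^n)$, which is exponentially small.
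\end{proof}

\section{The prime \texorpdfstring{$2$}{2}}\label{sec:two}

Modulo $2$, the matrix $A$ is a uniformly random alternating form, and Theorem~\ref{thm:two} follows from a direct count.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $D\subseteq\F_2^n$ be doubly even of dimension $r$. Then $D\subseteq D^\perp$ and $r\le n/2$. The space $D$ is invariant if and only if the form $A$ vanishes on $D\times D^\perp$. This has probability $2^{-r(r-1)/2-r(n-2r)}$.

Let $N(n,r)$ be the number of such $D$ that do not contain $\one$. We choose a basis one vector at a time. If $D'$ is the span of the first $j$ vectors, the next vector lies in $D'^\perp$ and has weight divisible by $4$. Write $|z|$ for the weight of $z$. As $\one\notin D'$, we have $\sum_{z\in D'^\perp}(-1)^{|z|}=0$, and Poisson summation gives $|\sum_{z\in D'^\perp}i^{|z|}|\le2^{n/2}$. So there are at most $2^{n-j-2}(1+2^{j+1-n/2})$ choices. Each $D$ has at least $2^{r^2}/4$ ordered bases, whence
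\[
N(n,r)\le C\,2^{rn-3r(r+1)/2}.
\]
A space $D$ that contains $\one$ is determined by its subspace of vectors with first coordinate $0$, and this subspace is counted by $N(n-1,r-1)$. As $2r\le n$, that number satisfies the same bound. So the expected number of invariant doubly even subspaces of dimension $r$ is at most $C2^{-r}$, and we sum over the dimensions.
\end{proof}

\section{Invariant subspaces of a random Seidel matrix}\label{sec:thick}

A \emph{random Seidel matrix} $S$ of order $n$ is symmetric, with zero diagonal and independent uniform signs above the diagonal. In this section and the next, $\F$ ranges over $\Q$ and the fields $\F_p$ with $p$ odd, with $|\Q|=\infty$. The following theorem holds for all these fields at once.

\begin{theorem}\label{thm:thick}
Fix $\gamma>0$. With probability at least $1-e^{-cn}$, for every $\F$, every $S$-invariant subspace $Y\subseteq\F^n$ with $|Y|\ge e^{\gamma n}$ satisfies $\nu(Y^\perp)<e^{-cn}$.
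\end{theorem}

\subsection{Special primes and cosets}
Let $\mathbf v$ be a list of vectors with entries in $\{0,\pm1\}$, of dimension at most $2n$, and let $\langle\mathbf v\rangle_\F$ be its span over $\F$. A prime is \emph{special} for $\mathbf v$ if the rank of $\mathbf v$ modulo that prime is less than its rank over $\Q$. The special primes divide a fixed nonzero minor, so there are at most $n^2$ of them. If $p$ is not special, then every integer vector of $\langle\mathbf v\rangle_\Q$ reduces into $\langle\mathbf v\rangle_{\F_p}$. Moreover, if $z\in\langle\mathbf v\rangle_{\F_p}$ and $z\notin\langle\mathbf v\rangle_\Q$, then $p$ is special for $(\mathbf v,z)$.

\begin{lemma}\label{lem:onerow}
Fix $\mathbf v$ and $\rho>0$, and let $z_1,\dots,z_j$ be independent with law $\nu$, where $1\le j\le n$. The probability that some $\F$ satisfies $\nu(\langle\mathbf v\rangle_\F)\le\rho$ and $z_1,\dots,z_j\in\langle\mathbf v\rangle_\F$ is at most $n^4\rho^{j-1}$.
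\end{lemma}

\begin{proof}
We may assume $\rho\le1$. The field $\Q$ and the special primes contribute at most $(n^2+1)\rho^j$. If $p$ is not special and all $z_i$ lie in $\langle\mathbf v\rangle_\Q$, then the event also holds for $\Q$. In the remaining case $p$ is special for some $(\mathbf v,z_i)$. Conditioning on $z_i$ shows that this case contributes at most $jn^2\rho^{j-1}$.
\end{proof}

\begin{lemma}\label{lem:cosets}
For every $\varepsilon>0$ there is $f_0>0$ such that, if $V\subseteq\F^n$ is a subspace with $\nu(V)\ge e^{-f_0n}$, then $\{0,\pm1\}^n$ meets at most $e^{\varepsilon n}$ cosets of $V$.
\end{lemma}

\begin{proof}
Order $\Z_{\ge0}^n$ by the sum of the coordinates, breaking ties lexicographically. Call $x$ \emph{minimal} if it is the first vector of $\Z_{\ge0}^n$ in its coset. The order is compatible with addition, so every vector that is coordinatewise below a minimal vector is minimal. Hence, if $D$ is the support of a minimal vector, the $0/1$ vectors supported in $D$ lie in distinct cosets. Given the coordinates of a $\nu$-vector outside $D$ and its support in $D$, at most one choice of signs then puts it in $V$. So $\nu(V)\le(7/8)^{|D|}$, and $|D|\le k:=\lceil8f_0n\rceil$.

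A coset that meets $\{0,1\}^n$ contains a minimal vector with coordinate sum at most $n$. There are at most $\binom nk\binom{n+k}k$ such vectors. Taking differences, $\{0,\pm1\}^n$ meets at most the square of this number of cosets.
\end{proof}

\subsection{Matrices with independent entries}
Let $m:=\lfloor n/2\rfloor$, and let $Z$ be an $m\times m$ matrix whose rows are independent with law $\nu$.

\begin{proposition}\label{prop:iid}
Fix $\gamma>0$. There are $f_1,c_4>0$ such that, for every $h\ge1$, the following event $\mathcal A_h$ has probability at most $e^{-c_4hn}$. For some $\F$ with $|\F|^h\ge e^{\gamma n/2}$, the row space $V$ of $Z$ over $\F$ has codimension $h$, and either $h\ge2$ or $\nu(V)\ge e^{-f_1n}$.
\end{proposition}

\begin{proof}
\step{1}{We show that laziness gains a factor that is exponential in the codimension.}
Let $V'\subseteq\F^m$ have codimension $h'$, with $|\F|^{h'}\ge e^{\gamma n/2}$ and $\nu(V')\ge e^{-\gamma n/4}$. We claim that
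\begin{equation}\label{eq:subgain}
\nu'(V')\ge e^{c_0h'}\nu(V')
\end{equation}
for an absolute $c_0\in(0,1]$. We may assume $\F=\F_p$, reducing modulo a large prime if $\F=\Q$. The annihilator $X\subseteq\T^m$ of $V'$ is isomorphic to $\F_p^{h'}$, and $\sigma(X)=p^{h'}\nu(V')\ge p^{h'/2}$. Lemma~\ref{lem:horner}(a) gives $0.99\,\sigma(X)\le p^{h'/10+100C_0\kappa(X)}$. So $\kappa(X)\ge ch'$, and~\eqref{eq:gain} proves the claim.

Put $\mu:=c_0/100$ and $f_1:=\min\{\gamma/8,c_0/100\}$. Consider first the part of $\mathcal A_h$ on which $\nu(V)<e^{-f_1n}$, so that $h\ge2$. Some $m-h$ rows span $V$, so by Lemma~\ref{lem:onerow} this part has probability at most $m^hn^4e^{-f_1n(h-1)}\le e^{-f_1hn/3}$. From now on let $\nu(V)\ge e^{-f_1n}$, and fix one choice of $\F$ for each such $Z$.

\step{2}{We pass to a subspace that is easy to span.}
Choose $V'\subseteq V$ to maximize $\nu(V')e^{\mu\codim V'}$, and put $h':=\codim V'\ge h$. Then $\nu(V)\le e^{\mu(h'-h)}\nu(V')$. With Lemma~\ref{lem:compare}(b), this gives $h'\le4f_1n$ and $\nu(V')\ge e^{-2f_1n}$, so~\eqref{eq:subgain} applies. Let $\rho$ be the integer power of $e^{-\mu}$ with $\rho\le\nu(V')<e^\mu\rho$. Then $\nu(V)\le\rho e^{\mu h'}$. By maximality, a subspace of codimension $j$ in $V'$ has $\nu$-measure at most $e^{-\mu j}\nu(V')$.

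Draw a list $\mathbf v$ of $m-h'$ independent vectors conditioned to lie in $V'$, the first $\lfloor m/2\rfloor$ from $\nu'$ and the others from $\nu$. By Lemma~\ref{lem:compare}(b), the first group is linearly dependent with probability at most $m(7/8)^{m/2}e^{2f_1n}\le\frac12$. So $\mathbf v$ spans $V'$ with probability at least $\frac12\prod_{j\ge1}(1-e^{-\mu j})$, a positive constant. When it does, $\mathbf v$ and some $h'$ rows of $Z$ span $V$.

\step{3}{We remove the conditioning.}
Fix $h'$ and $\rho$. By~\eqref{eq:subgain}, the law of $\mathbf v$ given $Z$ has density at most $\rho^{-(m-h')}e^{-c_0h'\lfloor m/2\rfloor}$ with respect to its unconditioned law, under which $\mathbf v$ is independent of $Z$. Apply Lemma~\ref{lem:onerow} to the list formed by $\mathbf v$ and $h'$ chosen rows, and to the other $m-h'$ rows. The matrices $Z$ with these values of $h'$ and $\rho$ therefore have probability at most
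\[
C\rho^{-(m-h')}e^{-c_0h'\lfloor m/2\rfloor}\cdot m^{h'}n^4\bigl(\rho e^{\mu h'}\bigr)^{m-h'-1}\le Cm^{h'}n^4\rho^{-1}e^{\mu h'm-c_0h'\lfloor m/2\rfloor}\le e^{-c_0h'n/5}.
\]
It remains to sum over $h'\ge h$ and the $O(n)$ values of $\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thick}}

\begin{proof}
Let $f_1,c_4$ be as in Proposition~\ref{prop:iid}, and put $\varepsilon:=c_4/100$. Take $f_0$ from Lemma~\ref{lem:cosets}, and put $f:=\min\{f_1,f_0/2,\varepsilon\}$. Call $S$ \emph{bad} if it has an invariant subspace $Y\subseteq\F^n$ with $|Y|\ge e^{\gamma n}$ and $\nu(Y^\perp)\ge e^{-fn}$. Such a $Y$ is proper, so it omits some $e_i$. By symmetry, at the cost of a factor $n$, it suffices to bound the probability of the set $\mathcal B$ of bad matrices for which we can take $e_n\notin Y$. Fix such a pair $(\F,Y)$ for each $S\in\mathcal B$.

\step{1}{We attach a lazy matrix and a few lazy vectors to $S$.}
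Let $\Delta:=\left(\begin{smallmatrix}0&Z\\Z^\top&0\end{smallmatrix}\right)$, with a zero last row and column added if $n$ is odd. Put $q(S):=\Pr(\Delta Y=0)>0$. Given $S\in\mathcal B$, draw $\Delta$ conditioned on $\Delta Y=0$, and let $h$ be the corank of $Z$ over $\F$.

The space $Y$ embeds in $\ker Z^\top\oplus\ker Z$, so $|\F|^h\ge e^{\gamma n/2}$. Suppose that $h=1$. Then one of these two kernels is spanned by the restriction $y'$ of a vector of $Y$, and $\nu(y'^\perp)\ge\nu(Y^\perp)\ge e^{-f_1n}$ by Lemma~\ref{lem:compare}(a). So for every $h$, the event $\mathcal A_h$ holds for $Z$ or for $Z^\top$.

Let $\mathbf v$ be the list of columns of $\Delta$. Its span lies in $Y^\perp$ and has codimension at most $2h+1\le3h$. While $\nu(\langle\mathbf v\rangle_\F)<\frac12\nu(Y^\perp)$, append a vector drawn from $\nu$ conditioned on $Y^\perp\setminus\langle\mathbf v\rangle_\F$. This stops after $t\le3h$ vectors $z_1,\dots,z_t$, each drawn with density at most $2e^{fn}$ with respect to $\nu$.

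Let $\mathcal B(\mathbf v,h)$ be the set of $S\in\mathcal B$ for which the final list can be $\mathbf v$, with corank $h$. Removing the conditioning gives
\begin{equation}\label{eq:swap}
\Pr(\mathcal B)\le\sum_{h\ge1}\sum_{t\le3h}(2e^{fn})^t\ \E\sum_{S\in\mathcal B(\mathbf v,h)}\frac{\Pr(S)}{q(S)},
\end{equation}
where the expectation is over independent, unconditioned $\Delta,z_1,\dots,z_t$.

\step{2}{We sort $\mathcal B(\mathbf v,h)$ into at most $e^{20\varepsilon hn}$ classes.}
Write $V_\F:=\langle\mathbf v\rangle_\F$. Let $\mathcal L$ consist of $\Q$, the fields of the special primes of $\mathbf v$, and the fields $\F_p$ such that a $\nu$-vector lies in $V_{\F_p}$ but not in $V_\Q$ with probability at least $\frac14e^{-fn}$. Each vector outside $V_\Q$ lies in $V_{\F_p}$ for at most $n^2$ non-special primes, so $|\mathcal L|\le e^{2fn}$.

Let $S\in\mathcal B(\mathbf v,h)$. Put $\F':=\F$ if $\F\in\mathcal L$, and $\F':=\Q$ otherwise. In both cases $V_{\F'}$ has the same codimension as $V_\F$, its integer vectors reduce into $V_\F$, and $\nu(V_{\F'})\ge\frac14e^{-fn}$. By Lemma~\ref{lem:cosets}, we can fix at most $e^{\varepsilon n}$ vectors of $\{0,\pm1\}^n$ that represent all of $\{0,\pm1\}^n$ modulo $V_{\F'}$. Let $\tilde S_i$ represent the $i$th row $S_i$ of $S$.

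Form a list $\mathbf w$ in $\Z^{2n}$ from the vectors $(v,0)$ and $(0,v)$ with $v\in\mathbf v$, together with at most $12h$ of the vectors $(\tilde S_i,-e_i)$. Choose the latter so that $\mathbf w$ spans all the vectors $(\tilde S_i,-e_i)$, both over $\F$ and over $\F'$. This is possible because $V_\F\oplus V_\F$ and $V_{\F'}\oplus V_{\F'}$ have codimension at most $6h$. Put $\F'':=\F$ if $\F'=\F$ or if the characteristic of $\F$ is special for $\mathbf w$, and put $\F'':=\Q$ otherwise. The \emph{class} of $S$ is $\mathcal C:=\langle\mathbf w\rangle_{\F''}$. Counting the choices of $\F'$, $\mathbf w$ and $\F''$, the number of classes is at most
\[
e^{2fn}(1+ne^{\varepsilon n})^{12h}(n^2+1)\le e^{20\varepsilon hn}.
\]

\step{3}{We show that each class contributes at most $1$ to the inner sum in~\eqref{eq:swap}.}
Let $S$ have class $\mathcal C$. Then $(S_i,-e_i)\in\mathcal C$ for all $i$. This is an affine condition on the independent entries of $S$. By Lemma~\ref{lem:compare}(a), the matrices of class $\mathcal C$ therefore have total probability at most
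\[
q(\mathcal C):=\Pr\bigl((\Delta'_i,0)\in\mathcal C\text{ for all }i\bigr),
\]
where $\Delta'$ is an independent copy of $\Delta$ with rows $\Delta'_i$.

For $y\in Y$, the vector $(y,Sy)$ is orthogonal to $\mathbf w$, because $Sy\in Y$ and $V_\F\perp Y$. By the choice of $\F''$, every integer vector of $\mathcal C$ reduces into $\langle\mathbf w\rangle_\F$. So $(\Delta'_i,0)\in\mathcal C$ implies $\Delta'_i\perp Y$. Hence $q(\mathcal C)\le q(S)$ for every $S$ of class $\mathcal C$, which proves the claim.

The inner sum in~\eqref{eq:swap} is thus at most $e^{20\varepsilon hn}$, and it vanishes unless $\mathcal A_h$ holds for $Z$ or $Z^\top$. By Proposition~\ref{prop:iid},
\[
\Pr(\mathcal B)\le\sum_{h\ge1}(3h+1)(2e^{fn})^{3h}e^{20\varepsilon hn}\cdot2e^{-c_4hn}\le e^{-c_4n/2}.\qedhere
\]
\end{proof}

\section{Large simple quotients and controllability}\label{sec:large}

We finish by inserting Theorem~\ref{thm:thick} into the reduction of Xiang~\cite[Section~4]{X26}. Fix $\gamma>0$. Call a Seidel matrix of order $n$ or $n-1$ \emph{typical} if each of its invariant subspaces $Y$ over any $\F$ with $|Y|\ge e^{\gamma n}$ is orthogonal to a uniform sign vector with probability at most $e^{-cn}$. By Theorem~\ref{thm:thick} and Lemma~\ref{lem:compare}(a), a random Seidel matrix is typical with probability at least $1-e^{-cn}$.

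Let $S^{(i)}$ be $S$ with row and column $i$ deleted, and let $\xi_i$ be the deleted column without its diagonal entry. For fixed $i$, the matrix $S^{(i)}$ is a random Seidel matrix and $\xi_i$ is an independent uniform sign vector.

\begin{lemma}\label{lem:delete}
Let $\phi\in\F[x]$ be irreducible with a root $\lambda$, and let $E:=\ker(S-\lambda I)$ over $\F(\lambda)$. If some $w\in E$ has $w_i\ne0$, then $\ker(S^{(i)}-\lambda I)$ is the restriction of $\{v\in E:v_i=0\}$, and $\ker\phi(S^{(i)})\perp\xi_i$.
\end{lemma}

\begin{proof}
Extend $v\in\ker(S^{(i)}-\lambda I)$ by a zero in position $i$. Then $(S-\lambda I)v=(\xi_i^\top v)e_i$. Pairing with $w$ gives $\xi_i^\top v=0$, so $v\in E$. The converse inclusion is clear. Over a splitting field, $\ker\phi(S^{(i)})$ is the sum of the conjugates of $\ker(S^{(i)}-\lambda I)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:control} and~\ref{thm:large}]
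\step{1}{We show that a random Seidel matrix has simple spectrum except with probability $e^{-cn}$.}
Suppose that $S$ has a repeated real eigenvalue, with minimal polynomial $\phi$ over $\Q$. By Lemma~\ref{lem:delete}, for some $i$ the space $\ker\phi(S^{(i)})$ is nonzero and orthogonal to $\xi_i$. Given $i$ and $S^{(i)}$, there are fewer than $n$ choices of $\phi$. If $S^{(i)}$ is typical, each choice has probability at most $e^{-cn}$. A union bound proves the claim, which also holds for order $n-1$.

A Seidel matrix with simple spectrum has a nonzero discriminant of absolute value at most $(2n)^{n^2}$. So there are at most $n^4$ pairs $(p,\phi)$ such that $\phi\in\F_p[x]$ is monic and irreducible and $\phi^2$ divides the characteristic polynomial modulo $p$. We call these pairs \emph{repeated}.

\step{2}{We switch, and we prove Theorem~\ref{thm:control}.}
Let $\Sigma$ be a uniform diagonal sign matrix independent of $A$. Put $S:=\Sigma(\one\one^\top-I-2A)\Sigma$ and $u:=\Sigma\one$. Given $\Sigma$, the matrix $S$ is a random Seidel matrix, so $S$ and the uniform sign vector $u$ are independent. Over each $\F$, multiplication by $\Sigma$ is an isometry that takes the $A$-invariant subspaces of $\one^\perp$ bijectively to the $S$-invariant subspaces of $u^\perp$.

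If $G$ is not controllable, then $u$ is therefore orthogonal to a minimal nonzero $S$-invariant subspace of $\Q^n$. When $S$ has simple spectrum, there are at most $n$ such subspaces. When $S$ is also typical, each is orthogonal to $u$ with probability at most $e^{-cn}$. This proves Theorem~\ref{thm:control}.

\step{3}{We prove Theorem~\ref{thm:large}.}
After switching, the excluded event gives a minimal nonzero $S$-invariant subspace $U\subseteq\F_p^n$ with $|U|\ge e^{\gamma n}$, $U\perp U$ and $U\perp u$. The characteristic polynomial $\phi$ of $S$ on $U$ is irreducible. It is also the characteristic polynomial on the dual space $\F_p^n/U^\perp$, so $(p,\phi)$ is repeated. Let $\lambda$ be a root of $\phi$, and let $E:=\ker(S-\lambda I)$ over $\F_p(\lambda)$. After extension of scalars, $U$ is the sum of the conjugates of a line in $E$ on which $w^\top w=0$.

Suppose that $E$ contains at most two such lines. For $S$ with simple spectrum, at most $2n^4$ subspaces $U$ are of this kind. If $S$ is typical, one of them is orthogonal to $u$ with probability at most $2n^4e^{-cn}$.

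Otherwise either $\dim E\ge3$, or $\dim E=2$ and $w^\top w$ vanishes on $E$. Choose $i$ as in Lemma~\ref{lem:delete}. Then $\ker(S^{(i)}-\lambda I)$ has dimension at least two, or it is spanned by a vector with $w^\top w=0$. In both cases $(p,\phi)$ is repeated for $S^{(i)}$. Moreover $\ker\phi(S^{(i)})$ has at least $|U|\ge e^{\gamma n}$ elements and is orthogonal to $\xi_i$. For fixed $i$ and a typical $S^{(i)}$ with simple spectrum, this happens for some repeated pair with probability at most $n^4e^{-cn}$. Summing over $i$ and adding the probabilities that $S$ or some $S^{(i)}$ is atypical or has a repeated eigenvalue completes the proof.
\end{proof}

\end{document}
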